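\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathrm{E}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\gd}{\mathrm{gd}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\sing}{\mathrm{sing}}

\title{Field automorphisms and the dimension of\\ classifying spaces for families of finite subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

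\begin{abstract}
For every $n$ we find a finite group that acts on a contractible $3$-complex with solvable isotropy, but whose classifying space for any family other than that of all subgroups has dimension at least $n+2$. The group is a cyclic extension of one whose classifying space for solvable subgroups is $3$-dimensional. We deduce that the analogues, for the family of finite solvable subgroups, of the Kropholler--Mislin conjecture and of two related finiteness questions are false. The original questions, for the family of all finite subgroups, are not settled here.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be a discrete group and $\cF$ a family of subgroups. We write $\E_\cF\Gamma$ for the classifying space of the family, $\B_\cF\Gamma$ for its orbit space, and $\gd_\cF\Gamma$ for the least dimension of a model. For the family of all finite subgroups the two spaces are denoted by $\underline{\E}\Gamma$ and $\underline{\B}\Gamma$.

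Much of what is known about these spaces requires a finite-dimensional model. For instance, this is the hypothesis under which Flores \cite{Flores} identifies $\underline{\B}\Gamma$ with a nullification of $\B\Gamma$. Three basic questions about the hypothesis are the following.

\begin{enumerate}
\item If $\Gamma$ acts with finite isotropy on some finite-dimensional contractible complex, does $\underline{\E}\Gamma$ have a finite-dimensional model? This is the conjecture of Kropholler and Mislin \cite{KM}.
\item Is the existence of a finite-dimensional $\underline{\E}\Gamma$ preserved by group extensions? L\"uck \cite{Lueck} proved that it is when the finite subgroups of the quotient have bounded order.
\item Does a finite-dimensional $\underline{\E}\Gamma$ imply a finite-dimensional classifying space for the virtually cyclic subgroups? See \cite{LW} and \cite{DP} for this circle of problems.
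\end{enumerate}

A difficulty common to all three is to control how much the dimension can grow in a finite extension, independently of the index. Leary--Nucinkis \cite{LN} and Leary--Petrosyan \cite{LP} showed that it can grow from $2k$ to $3k$. These examples are direct products, so the dimension of the subgroup grows together with the gap.

Here we show that for the family $\cS$ of \emph{finite solvable} subgroups no such control exists. This family has a distinguished position: by Smith theory, every family with a finite-dimensional classifying space contains it. Our main theorem concerns $\mathrm{P\Gamma L}_2(2^m)$, the extension of $\PSL_2(2^m)$ by its cyclic group of field automorphisms.

\medskip
\noindent{\bf Theorem \ref{main}}\quad\textsl{Let $n\geq1$, let $m$ be the product of the first $n$ primes of the sequence fixed in section 3, and put $L=\PSL_2(2^m)$ and $G=\mathrm{P\Gamma L}_2(2^m)$.}
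\begin{enumerate}
\item[(a)] \textsl{$\gd_\cS L\leq3$.}
\item[(b)] \textsl{$G$ acts on a contractible $3$-dimensional complex with solvable isotropy groups.}
\item[(c)] \textsl{Let $k$ be a field, and let $X$ be a $G$-complex of dimension at most $n+1$ such that $X^H$ is $k$-acyclic for every solvable subgroup $H$. Then $L$ fixes a point of $X$.}
\item[(d)] \textsl{$\gd_\cS G=n+2$, and $\gd_\cF G\geq n+2$ for every family $\cF$ with $G\notin\cF$.}
\end{enumerate}

It follows that the three questions have negative answers when ``finite'' is replaced by ``finite solvable'' and ``virtually cyclic'' by ``solvable virtually cyclic''. This falls short of answering them as they were posed. In the last section we explain why our examples do not do so.

The closest earlier work is that of Oliver and Segev \cite{OS}. They constructed actions of $\PSL_2(2^m)$ on acyclic $2$-complexes with solvable isotropy, and part (a) is essentially theirs; we reprove it because we need a particular model. Their classification also shows that such actions do not survive the adjunction of field automorphisms. What is new here is that the obstruction persists in higher dimensions, gaining one dimension for each prime factor of $m$, while it does not affect actions that are only required to be contractible.

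The paper is organized as follows. Section 2 collects the background, mainly a classical method of attaching free cells. In section 3 we describe a complete bipartite graph on which $G$ acts, a variant of the graph used by Oliver and Segev, and we build all our models from it.

Section 4 contains the proof of the main theorem. We identify a homology group of $\E_\cS G$ relative to its singular set with the kernel of a map defined by the sublines of the projective line over $\F_{2^m}$. A count of triangles shows that this kernel is not zero.

Section 5 gives the consequences for infinite groups. In section 6 we observe that the obstruction cannot be seen in the homotopy type of the orbit space.

\section{Classifying spaces and free cells}

By a $\Gamma$-complex we mean a $\Gamma$-CW-complex, and products carry the compactly generated topology. A \emph{family} is a non-empty set of subgroups closed under conjugation and under passage to subgroups. Acyclic spaces are non-empty.

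\begin{defn}
A $\Gamma$-complex $X$ is a \emph{model} for $\E_\cF\Gamma$ if $X^H$ is contractible for $H\in\cF$ and empty for $H\notin\cF$.
\end{defn}

Every $\Gamma$-complex with isotropy in $\cF$ has a $\Gamma$-map to $\E_\cF\Gamma$, unique up to $\Gamma$-homotopy. A model restricts to a model for any subgroup, so $\gd_\cS$ cannot increase on passing to a subgroup.

The \emph{singular set} $X^{\sing}$ consists of the points with non-trivial isotropy. Equivariant maps preserve it, so $H_*(X,X^{\sing})$ is a functor on the equivariant homotopy category.

\begin{lem}\label{smith}
Suppose that $\gd_\cF\Gamma<\infty$. If $H\in\cF$ is normal in $K\leq\Gamma$ and $K/H$ is finite and solvable, then $K\in\cF$. In particular $\cS\subseteq\cF$.
\end{lem}

\begin{proof}
By induction we may assume that $K/H$ has prime order. If $X$ is a finite-dimensional model, $K/H$ acts on the finite-dimensional contractible complex $X^H$, and it has a fixed point by Smith theory.
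\end{proof}

The next lemma is a form of a well-known argument; compare \cite{Oliver}. It uses the theorem of Nakayama and Rim \cite[VI.8]{Brown}: a module over a finite group is projective if it is free over $\Z$ and its Tate cohomology vanishes on every Sylow subgroup.

\begin{lem}\label{attach}
Let $W$ be a finite group and $Z$ a $W$-complex of dimension at most $d$, where $d\geq2$. Suppose that $Z^P$ is $\F_p$-acyclic for every prime $p$ and every non-trivial $p$-subgroup $P$. Then $Z$ is a subcomplex of a contractible $W$-complex $Z'$ of dimension at most $d+1$, with $W$ acting freely on $Z'\setminus Z$.
\end{lem}

\begin{proof}
Attach free orbits of cells of dimension at most $d$ to obtain a $(d-1)$-connected complex $Z_1$. The module $M=H_d(Z_1;\Z)$ is free over $\Z$.

Let $P\neq1$ be a Sylow $p$-subgroup, and let $S$ be the union of the sets $Z^R$ for $1\neq R\leq P$. These sets are $\F_p$-acyclic, and their collection is closed under intersections. Hence $S$ is $\F_p$-acyclic, and there is an exact sequence
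\[
0\to M/pM\to C_d(Z_1,S;\F_p)\to\cdots\to C_0(Z_1,S;\F_p)\to0.
\]
The chain modules are free over $\F_pP$, so $M/pM$ is projective over $\F_pP$, and its Tate cohomology vanishes. Multiplication by $p$ is therefore bijective on $\widehat H^*(P;M)$. As this group is killed by $|P|$, it is zero. Thus $M$ is projective over $\Z W$.

By the Eilenberg swindle there is a free module $F$ such that $M\oplus F$ is free. Attach free orbits of $d$-cells by constant maps so that $H_d$ becomes $M\oplus F$. By the Hurewicz theorem we can then attach free orbits of $(d+1)$-cells along a basis. The result is simply connected and acyclic.
\end{proof}

We will often apply this lemma to a fixed set. Let $X$ be a complex for a finite group $G$, let $H\leq G$, and put $W=N_G(H)/H$. If $Z'$ is obtained from $X^H$ by attaching free $W$-cells, we can glue $G\times_{N_G(H)}Z'$ to $X$ along the natural map $G\times_{N_G(H)}X^H\to X$. The new cells have isotropy conjugate to $H$. The fixed set of $H$ becomes $Z'$, and the fixed set of a subgroup not conjugate into $H$ is unchanged. We call this operation \emph{enlarging $X^H$ to $Z'$}.

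\section{Models built from the projective line}

Fix a sequence of primes $5\leq p_1<p_2<\cdots$ such that no $p_i$ divides any $p_j-1$. By Dirichlet's theorem we may, for example, choose $p_{j+1}\equiv2$ modulo $p_1\cdots p_j$. In this section and the next one, $n\geq1$ is fixed, and
\[
m=p_1\cdots p_n,\qquad q=2^m,\qquad L=\PSL_2(q),\qquad \Phi=\mathrm{Gal}(\F_q/\F_2),\qquad G=L\rtimes\Phi.
\]
Since $q$ is even, $L=\PGL_2(q)$. It has order $q(q^2-1)$ and acts sharply $3$-transitively on $\Omega=\mathbb P^1(\F_q)$.

The orders of $L$ and $\Phi$ are coprime. Indeed, if $p_i$ divided $2^{2m}-1$, the order of $2$ modulo $p_i$ would divide $\gcd(2m,p_i-1)=2$, forcing $p_i=3$.

For $I\subseteq[n]=\{1,\dots,n\}$, let $\Phi_I$ be the subgroup of $\Phi$ of order $\prod_{i\in I}p_i$. We need two facts about the subgroups of $G$.

\begin{itemize}
\item[(F1)] A subgroup that meets $L$ trivially is $L$-conjugate to exactly one $\Phi_I$, by the Schur--Zassenhaus theorem. We say that it has \emph{type} $I$. The normalizer of $\Phi_I$ in $L$ equals its centralizer, which is $\PGL_2$ of the fixed field of $\Phi_I$.
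\item[(F2)] A non-solvable subgroup of $L$ is conjugate to $\PSL_2(2^r)$ for some divisor $r>1$ of $m$, and in particular it is simple. This is part of Dickson's classification \cite[II.8.27]{Huppert}.
\end{itemize}

\begin{defn}
Let $\cT$ be the set of two-element subsets of $\mathbb P^1(\overline{\F}_q)$ that are stable under $x\mapsto x^q$. We denote by $Y=\Omega*\cT$ the complete bipartite graph on $\Omega$ and $\cT$.
\end{defn}

The group $G$ acts on $\cT$, because the action of a field automorphism does not depend on how it is extended to $\overline{\F}_q$. So $Y$ is a $G$-complex, and $Y^H=\Omega^H*\cT^H$ for every $H\leq G$.

\begin{lem}\label{graph}
Every isotropy group of $Y$ is solvable and meets $L$ non-trivially. Conversely, if $H\leq G$ is solvable and $H\cap L\neq1$, then $Y^H$ is contractible.
\end{lem}

\begin{proof}
In $L$, the stabilizer of a point of $\Omega$ is an affine group, and that of an element of $\cT$ has an abelian subgroup of index at most two. So the isotropy groups in $G$ are solvable.

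Consider an edge $(x,D)$, where we may assume that $x=\infty$. If $D=\{\infty,a\}$, then $a\in\F_q$, and the homotheties with centre $a$ fix the edge. If $D=\{a,b\}$ with $a,b\neq\infty$, then $a+b\in\F_q^\times$, and the translation by $a+b$ fixes the edge. Every vertex lies on an edge, so the first statement follows.

Now let $1\neq v\in L$. It has one or two fixed points in $\mathbb P^1(\overline{\F}_q)$, and the set of them is stable under $x\mapsto x^q$. If there is one, then $v$ fixes exactly one element of $\Omega$. If there are two, then $v$ is conjugate over $\overline{\F}_q$ to a homothety, so it has odd order. It therefore fixes both points of any pair that it preserves, and so it fixes exactly one element of $\cT$.

If $H$ is solvable and $H\cap L\neq1$, the last non-trivial term $V$ of the derived series of $H\cap L$ is abelian and normal in $H$. Take $1\neq v\in V$. In one of the sets $\Omega$ and $\cT$ it has a unique fixed point. This is the unique fixed point of $V$ in that set, because $V$ is abelian, and then also the unique fixed point of $H$, because $V$ is normal. Hence $Y^H$ is a cone.
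\end{proof}

We first construct the two $3$-dimensional complexes of the main theorem.

\begin{prop}\label{three}
There is a model for $\E_\cS L$ of dimension at most $3$, and there is a contractible $G$-complex of dimension at most $3$ with solvable isotropy groups.
\end{prop}

\begin{proof}
For the first statement apply Lemma \ref{attach} to the action of $L$ on $Y$, with $d=2$. By Lemma \ref{graph} the result is a model for $\E_\cS L$.

For the second, fix $i$ and put $W_i=N_G(\Phi_{\{i\}})/\Phi_{\{i\}}$. This group has order prime to $p_i$, and it acts on the connected graph $Y^{\Phi_{\{i\}}}$. By Maschke's theorem, the first homology of this graph with coefficients in $\F_{p_i}$ is projective over $\F_{p_i}W_i$. It becomes free after we attach infinitely many free orbits of loops. Attaching free orbits of $2$-cells along closed paths that represent a basis, we obtain an $\F_{p_i}$-acyclic $2$-complex $Z_i$.

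Enlarge $Y^{\Phi_{\{i\}}}$ to $Z_i$ for every $i$. A non-trivial subgroup of $G$ of prime power order either lies in $L$ or is conjugate to some $\Phi_{\{i\}}$. So the resulting $2$-dimensional $G$-complex satisfies the hypothesis of Lemma \ref{attach}, and that lemma finishes the proof.
\end{proof}

Next we extend $Y$ to a classifying space for $G$.

\begin{prop}\label{model}
There is a model $E$ for $\E_\cS G$, of dimension at most $n+2$, which contains $Y$ and in which $L$ acts freely on $E\setminus Y$.
\end{prop}

\begin{proof}
We construct $G$-complexes $Y\subseteq E(n)\subseteq\cdots\subseteq E(0)$, attaching only cells whose isotropy meets $L$ trivially. We require that $\dim E(j)\leq n+2-j$, and that $E(j)^{\Phi_I}$ be contractible whenever $|I|\geq j$. By Lemma \ref{graph} and (F1), $E=E(0)$ will be the desired model.

We have $\Omega^\Phi=\{0,1,\infty\}$. The set $\cT^\Phi$ consists of the three pairs contained in $\Omega^\Phi$ and the pair $\F_4\setminus\F_2$. The group $N_G(\Phi)/\Phi$ is the symmetric group on $\Omega^\Phi$. Of the twelve edges of $Y^\Phi$, the six edges $(x,D)$ with $x\in D$ form a free orbit, and the other six form an invariant spanning tree. Attach a free orbit of $2$-cells along the six fundamental cycles of this tree. The resulting complex collapses onto the tree. Enlarging $Y^\Phi$ to it gives $E(n)$.

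Suppose that $E(j)$ has been constructed, with $j\geq1$, and let $|I|=j-1$. A non-trivial $p$-subgroup of $N_G(\Phi_I)/\Phi_I$ has the form $H/\Phi_I$, where $H$ is solvable. Either $H\cap L\neq1$ or the type of $H$ strictly contains $I$. In both cases $E(j)^H$ is contractible. By Lemma \ref{attach} we can enlarge $E(j)^{\Phi_I}$ to a contractible complex of dimension at most $n+3-j$. Doing so for all $I$ with $|I|=j-1$ gives $E(j-1)$.
\end{proof}

Let $\cP$ be the family of the subgroups of $G$ that do not contain $L$. Our last model shows that one can pass from $\cS$ to $\cP$ without adding free cells. The reason is that each proper subfield subgroup is centralized by a non-trivial field automorphism.

\begin{prop}\label{bigger}
There is a model $E'$ for $\E_\cP G$ which contains $E$ and in which every point of $E'\setminus E$ has non-trivial isotropy. In particular, the inclusion induces an isomorphism
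\[
H_*(E,E^{\sing})\cong H_*(E',(E')^{\sing})
\]
with any coefficients.
\end{prop}

\begin{proof}
Call the last term of the derived series of $H\leq G$ its \emph{perfect core}. It lies in $L$, so by (F2) it is trivial or conjugate to some $\PSL_2(2^r)$. Let $r_1<\dots<r_s$ be the divisors of $m$ other than $1$ and $m$. Let $\cF_j$ consist of the subgroups whose perfect core is trivial or conjugate to $\PSL_2(2^{r_a})$ for some $a\leq j$. These are families, with $\cF_0=\cS$ and $\cF_s=\cP$. It suffices to extend any model $X$ for $\cF_{j-1}$ to a model $X'$ for $\cF_j$ without adding free cells.

Put $P=\PSL_2(2^{r_j})$. By (F2), $N_L(P)$ is simple, so it equals $P$. Hence $N=N_G(P)$ equals $P\Phi$. The group $C=\mathrm{Gal}(\F_q/\F_{2^{r_j}})$ is non-trivial and central in $N$. Define
\[
X'=X\cup_{G\times_NX^C}\bigl(G\times_N\mathrm{Cone}(X^C)\bigr).
\]
Up to conjugacy, the isotropy group of a new point lies between $C$ and $N$. So it is non-trivial and belongs to $\cF_j$.

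The set $(X')^H$ is obtained from $X^H$ by attaching a cone on $X^{HgCg^{-1}}$ for each coset $gN$ with $H\leq gNg^{-1}$. As $gCg^{-1}$ is central in $gNg^{-1}$, the groups $H$ and $HgCg^{-1}$ have the same perfect core. If $H\in\cF_{j-1}$, we are therefore attaching cones to a contractible complex along contractible subcomplexes, and $(X')^H$ is contractible. If $H\in\cF_j\setminus\cF_{j-1}$, then $X^H$ is empty. There is exactly one coset as above, determined by the perfect core of $H$, so $(X')^H$ is a point.
\end{proof}

\section{Each prime raises the dimension}

Throughout this section homology has coefficients in an arbitrary field $k$, and $E$ is the model of Proposition \ref{model}. The key step is the following computation.

\begin{prop}\label{class}
$H_{n+2}(E,E^{\sing})\neq0$.
\end{prop}

\begin{proof}
For $I\subseteq[n]$ consider the chain complex
\[
C(I)=\bigoplus_{\Psi\text{ of type }I}C_*(E^\Psi,Y^\Psi).
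\]
A cell of $E$ outside $Y$ has a cyclic isotropy group of some type $J$. This group contains one subgroup of type $I$ if $I\subseteq J$, and none otherwise. So $C(I)$ is the subcomplex of $C(\emptyset)=C_*(E,Y)$ spanned by the cells whose type contains $I$. By Lemma \ref{graph}, $Y\subseteq E^{\sing}$. The inclusions, with the usual signs, therefore give a sequence of chain complexes
\begin{equation}\label{res}
0\to C([n])\to\bigoplus_{|I|=n-1}C(I)\to\cdots\to C(\emptyset)\to C_*(E,E^{\sing})\to0.
\end{equation}
This sequence is exact. A cell of type $J\neq\emptyset$ contributes the augmented chain complex of the simplex on $J$, and a free cell contributes an isomorphism between the last two terms.

For each $\Psi$ that occurs, $E^\Psi$ is contractible and $Y^\Psi$ is a connected graph. Hence the homology of $C(I)$ is concentrated in degree two, where it equals
\[
M(I)=\bigoplus_{\Psi\text{ of type }I}H_1(Y^\Psi).
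\]
The spectral sequence of (\ref{res}) has a single non-zero row, and it gives
\[
H_{n+2}(E,E^{\sing})\cong\ker\Bigl(M([n])\longrightarrow\bigoplus_{i=1}^nM([n]\setminus\{i\})\Bigr).
\]
Up to sign, the $i$th component of this map is induced by the inclusions $Y^\Psi\subseteq Y^{\Psi'}$, where $\Psi'$ is the subgroup of index $p_i$ in $\Psi$.

We restrict the map to a subspace on which dimensions can be compared. For $S\subseteq\Omega$, let $K(S)$ be the subgraph of $Y$ formed by the edges $(x,D)$ with $x\in D\subseteq S$. It is the barycentric subdivision of the complete graph on $S$, so its first Betti number is $\binom{|S|-1}{2}$. Since $K(\Omega^\Psi)\subseteq Y^\Psi$, we obtain subspaces
\[
U(I)=\bigoplus_{\Psi\text{ of type }I}H_1\bigl(K(\Omega^\Psi)\bigr)\subseteq M(I),
\]
and the map above sends $U([n])$ into $\bigoplus_iU([n]\setminus\{i\})$.

By (F1) there are $|L|/6$ subgroups of type $[n]$, and each fixes three points of $\Omega$. Thus
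\[
\dim U([n])=\frac{|L|}{6}.
\]
The fixed field of $\Phi_{[n]\setminus\{i\}}$ has $q_i=2^{p_i}$ elements. So there are $|L|/(q_i(q_i^2-1))$ subgroups of type $[n]\setminus\{i\}$, and each fixes $q_i+1$ points of $\Omega$. Thus
\[
\dim U([n]\setminus\{i\})=\frac{|L|}{q_i(q_i^2-1)}\binom{q_i}{2}=\frac{|L|}{6}\cdot\frac{3}{q_i+1}.
\]
Finally,
\[
\sum_{i=1}^n\frac{3}{q_i+1}<3\sum_{j\geq5}2^{-j}<1.
\]
The restricted map therefore has a non-zero kernel.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $n\geq1$ and $m=p_1\cdots p_n$, and put $L=\PSL_2(2^m)$ and $G=\mathrm{P\Gamma L}_2(2^m)$.
\begin{enumerate}
\item[(a)] $\gd_\cS L\leq3$.
\item[(b)] $G$ acts on a contractible $3$-dimensional complex with solvable isotropy groups.
\item[(c)] Let $k$ be a field, and let $X$ be a $G$-complex of dimension at most $n+1$ such that $X^H$ is $k$-acyclic for every solvable subgroup $H$. Then $L$ fixes a point of $X$.
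\item[(d)] $\gd_\cS G=n+2$, and $\gd_\cF G\geq n+2$ for every family $\cF$ with $G\notin\cF$.
\end{enumerate}
\end{thm}

\begin{proof}
Parts (a) and (b) are Proposition \ref{three}.

For (c), suppose that $X^L$ is empty. Then $X$ has isotropy in $\cP$, so there is a $G$-map from $X$ to the model $E'$ of Proposition \ref{bigger}. Consider the projection $X\times E\to E$. It is a $k$-homology equivalence on the fixed set of every subgroup $H$: both fixed sets are $k$-acyclic if $H$ is solvable, and both are empty otherwise. Fixed sets are closed under intersections, so by Mayer--Vietoris the projection is also a homology equivalence on singular sets. Together with Proposition \ref{bigger}, this shows that the composite
\[
X\times E\longrightarrow E\longrightarrow E'
\]
induces an isomorphism on homology relative to the singular sets. By Proposition \ref{class} these groups are non-zero in degree $n+2$.

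On the other hand, the universal property of $E'$ makes this composite $G$-homotopic to $X\times E\to X\to E'$. So the isomorphism factors through $H_{n+2}(X,X^{\sing})$, which vanishes because $\dim X\leq n+1$. This is a contradiction.

For (d), let $X$ be a model for $\E_\cF G$ of dimension at most $n+1$. By Lemma \ref{smith} we have $\cS\subseteq\cF$, so (c) gives $L\in\cF$. Since $G/L$ is cyclic, Lemma \ref{smith} then gives $G\in\cF$. This proves the lower bound. For $\cF=\cS$ it is attained by Proposition \ref{model}.
\end{proof}

\begin{rem}
The dimension in (b) is optimal. A finite solvable group acting on an acyclic $2$-complex has an acyclic fixed set \cite[Theorem 4.1]{OS}. So by (c), $L$ has a fixed point on every acyclic $2$-dimensional $G$-complex, in agreement with the classification of Oliver and Segev.
\end{rem}

\section{Consequences for infinite groups}

We now let $n$ vary, and write $L_n$ and $G_n$ for the groups of Theorem \ref{main}.

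We will use the usual tree of spaces. Suppose that $\Gamma$ acts on a tree with edge stabilizers that are free groups, possibly trivial. Suppose also that each vertex stabilizer acts on a contractible complex of dimension at most $d$, where $d\geq2$, with isotropy in $\cS$. Take these complexes as vertex spaces, and trees with free actions as edge spaces. The result is a contractible $\Gamma$-complex of dimension at most $d$ with isotropy in $\cS$. If the vertex spaces are classifying spaces for $\cS$, then so is the result, because a non-trivial finite subgroup fixes exactly one vertex of the tree.

\subsection{The Kropholler--Mislin conjecture}

\begin{cor}\label{km}
There is a group $\Gamma$ with two generators that acts on a contractible $3$-dimensional complex with finite solvable isotropy groups, and for which $\E_\cS\Gamma$ has no finite-dimensional model.
\end{cor}

\begin{proof}
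Let $\Gamma_0$ be the free product of all the $G_n$, and list its elements as $g_0=1,g_1,g_2,\dots$. We use the embedding of Higman--Neumann--Neumann \cite{HNN}. In $\Gamma_0*F(a,b)$, each of the sets $\{b^{-i}ab^i\}_{i\geq0}$ and $\{g_ia^{-i}ba^i\}_{i\geq0}$ freely generates a free subgroup. Let $\Gamma$ be the HNN extension with relations
\[
t^{-1}b^{-i}ab^it=g_ia^{-i}ba^i\qquad(i\geq0).
\]
It is generated by $a$ and $t$. Starting from Theorem \ref{main}(b), trees of spaces give the required action for $\Gamma_0$, then for $\Gamma_0*F(a,b)$, and finally for $\Gamma$. Since $\Gamma$ contains every $G_n$, we have $\gd_\cS\Gamma=\infty$.
\end{proof}

\subsection{Extensions of locally finite groups}

The subgroup of order $p_1\cdots p_n$ in the group of field automorphisms of $L_{n+1}$ restricts isomorphically onto the group of field automorphisms of $L_n$. This gives inclusions $G_n\leq G_{n+1}$. The union $G_\infty$ is locally finite, and it is an extension
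\[
1\longrightarrow L_\infty\longrightarrow G_\infty\longrightarrow\bigoplus_{i\geq1}\Z/p_i\longrightarrow1,
\]
where $L_\infty=\bigcup_nL_n$.

\begin{cor}
In this extension the kernel has $\gd_\cS\leq4$ and the quotient has $\gd_\cS=1$, but $\gd_\cS G_\infty=\infty$. More generally, a family of subgroups of $G_\infty$ with a finite-dimensional classifying space contains all the finite subgroups.
\end{cor}

\begin{proof}
Choose $3$-dimensional models $X_n$ for $\E_\cS L_n$, and cellular $L_n$-maps $X_n\to X_{n+1}$. Consider the mapping telescope of the induced complexes $L_\infty\times_{L_n}X_n$. It has dimension four and isotropy in $\cS$. For $H\in\cS$, its $H$-fixed set is homotopy equivalent to the telescope of the sets $(L_\infty/L_n)^H$. The colimit of these sets is a point, so the fixed set is contractible. The same construction, with points in place of the $X_n$, gives a tree as a model for the quotient.

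If $\gd_\cF G_\infty=d<\infty$, then Theorem \ref{main}(d) gives $G_n\in\cF$ whenever $n+2>d$. Every finite subgroup lies in such a $G_n$.
\end{proof}

\subsection{Virtually cyclic subgroups}

Let $\cV$ be the family of solvable virtually cyclic subgroups.

\begin{cor}
There is a countable group $\Lambda$ with $\gd_\cS\Lambda\leq4$ and $\gd_\cV\Lambda=\infty$.
\end{cor}

\begin{proof}
Let $\Lambda_n=L_n\rtimes\Z$, where the generator acts by the Frobenius automorphism $\varphi$. Let $X_n$ be a $3$-dimensional model for $\E_\cS L_n$. By the universal property there is a cellular map $f\colon X_n\to X_n$ with $f(gx)=\varphi(g)f(x)$. Its two-sided mapping telescope is a $4$-dimensional model for $\E_\cS\Lambda_n$. Here $g\in L_n$ acts on the $j$th cylinder through $\varphi^j(g)$, and $\Z$ shifts the cylinders. So the free product $\Lambda$ of the $\Lambda_n$ has $\gd_\cS\Lambda\leq4$.

The subgroup $C_n=p_1\cdots p_n\Z$ is central in $\Lambda_n$, with quotient $G_n$. Every subgroup of $\Lambda_n$ is virtually cyclic. Hence, if $X$ is a model for $\E_\cV\Lambda$, then $X^{C_n}$ is a model for $\E_\cS G_n$. It follows that $\dim X\geq n+2$ for every $n$.
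\end{proof}

\section{The orbit space and the family of all finite subgroups}

The obstruction we have found leaves no trace in the homotopy type of the orbit space. Let $W_\infty$ be the wedge of the spaces $\B\Z/p$ over all primes, and let $\mathbf P_{W_\infty}$ be the corresponding nullification functor. Flores proved that $\mathbf P_{W_\infty}\B G$ is contractible for finite $G$, and that $\B\Gamma\to\B_\cF\Gamma$ is a $\mathbf P_{W_\infty}$-equivalence for any family $\cF$ of finite subgroups \cite[3.1 and 3.3]{Flores}.

\begin{prop}
Let $\Gamma_0$ be the free product of all the $G_n$. Then $\B_\cS\Gamma_0$ is contractible, although $\E_\cS\Gamma_0$ has no finite-dimensional model.
\end{prop}

\begin{proof}
Each $\B_\cS G_n$ has a finite-dimensional model, so it is $W_\infty$-null by Miller's theorem \cite{Miller}. By the results just quoted it is contractible. The orbit space of the tree of spaces for $\Gamma_0$ is homotopy equivalent to the wedge of the $\B_\cS G_n$. The last assertion follows from Theorem \ref{main}(d).
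\end{proof}

We close by explaining the limits of the method. The groups of section 5 do have finite-dimensional classifying spaces for proper actions, because once $G_n$ is allowed as an isotropy group its model is a point. To carry the construction over to the family of all finite subgroups, one would want an extension of $G_n$ by a torsion-free group of cohomological dimension bounded independently of $n$. No finite subgroup should map onto $L_n$, and the class of Proposition \ref{class} should lift. We have not been able to construct such extensions, and the three questions of the introduction remain open in their original form.

\end{document}
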